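\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\e}{\varepsilon}
\newcommand{\CC}{\mathbf C}
\newcommand{\DD}{\mathbf D}
\newcommand{\Id}{\mathbf 1}
\newcommand{\hc}{\mathsf c}
\newcommand{\hK}{\mathsf K}
\newcommand{\Hc}{\widehat{\mathsf c}}
\newcommand{\HK}{\widehat{\mathsf K}}
\newcommand{\cD}{\mathcal D}
\newcommand{\cT}{\mathcal T}
\newcommand{\OL}{\overline}
\newcommand{\UL}{\underline}
\newcommand{\io}{\int_\Omega}
\newcommand{\iT}{\int_{\Omega_T}}
\newcommand{\iot}{\int_{\Omega_t}}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\di}{div}
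\DeclareMathOperator{\supp}{supp}

\title{Critical growth conditions for damage processes in thermoviscoelastic materials with damage-dependent thermal expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a PDE system for irreversible damage in a thermoviscoelastic body whose thermal expansion coefficient depends on the damage. Heinemann and Rocca obtained global weak solutions after dropping the dissipative heat sources, for a $p$-Laplacian with $p>d$, and for a heat capacity and a conductivity growing at least like $\theta^2$ and $\theta^6$. We prove existence with or without the dissipative sources, for every $p>1$, on Lipschitz domains and for all data of finite energy. In dimension $d\in\{2,3\}$ it suffices that the heat capacity grows like $\theta^{\sigma-1}$ with $\sigma>2$, \emph{or} that the conductivity grows like $\theta^\kappa$ with $\kappa>3-4/d$. For $p\le d$, in particular for the Laplacian, both exponents are optimal: if $\sigma<2$ and $\kappa<3-4/d$, then every non-constant expansion coefficient admits data of finite energy without a weak solution. For regular displacement data and $p>d$, the condition $\kappa>1$ is sufficient.
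\end{abstract}

\noindent{\bf AMS (MOS) subject classification:} 35D30, 35A01, 74A45, 74F05.

\section{Introduction}

Let a body occupy a bounded domain $\Omega\subseteq\R^d$, $d\in\{1,2,3\}$, during a time interval $(0,T)$. The subject of this paper is the system
\begin{subequations}\label{pde}
\begin{align}
&\hc(\theta)\theta_t-\di(\hK(\theta)\nabla\theta)+\theta\chi_t+\rho(\chi)\theta\di u_t+\rho'(\chi)\theta\di(u)\chi_t\notag\\
&\hspace{14em}=g+\delta\big(a(\chi)\DD\e(u_t):\e(u_t)+|\chi_t|^2\big),\label{pde1}\\
&u_{tt}-\di\big(a(\chi)\DD\e(u_t)+b(\chi)\CC\e(u)-\rho(\chi)\theta\Id\big)=\ell,\label{pde2}\\
&\chi_t+\xi+\varphi-\Delta_p\chi+\gamma(\chi)+\frac{b'(\chi)}2\CC\e(u):\e(u)-\theta-\rho'(\chi)\theta\di u=0,\label{pde3}
\end{align}
\end{subequations}
where $\xi\in\partial I_{[0,\infty)}(\chi)$ and $\varphi\in\partial I_{(-\infty,0]}(\chi_t)$. We prescribe $(\theta,u,u_t,\chi)(0)=(\theta^0,u^0,v^0,\chi^0)$ and no-flux conditions for $\theta$ and $\chi$. The body is clamped on a part $\Gamma_{\rm D}$ of its boundary and free of traction on the rest.

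Here $\theta$ is the absolute temperature, $u$ is the displacement, $\e(u)$ is its symmetric gradient, and $\chi\in[0,1]$ is a damage variable which can only decrease. The system belongs to Fr\'emond's theory \cite{Fre}; it is derived in \cite{HR} from the free energy density
\[
\frac1p|\nabla\chi|^p+\widehat\gamma(\chi)+I_{[0,\infty)}(\chi)+\frac{b(\chi)}2\CC\e(u):\e(u)-\theta\chi-\rho(\chi)\theta\di u+\psi(\theta),
\]
where $\widehat\gamma'=\gamma$ and $\hc(\theta)=-\theta\psi''(\theta)$ is the heat capacity. The function $\hK$ is the heat conductivity and $\rho$ is the thermal expansion coefficient. For $\delta=1$ the model is thermodynamically consistent, whereas $\delta=0$ is the \emph{small perturbation assumption}. When $\rho$ is not constant, the heat equation contains the cubic term
\begin{equation}\label{cubic}
\rho'(\chi)\,\theta\,\di(u)\,\chi_t .
\end{equation}
Our aim is to determine how much growth of $\hc$ or $\hK$ this term requires.

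For non-constant $\rho$, local solutions of a related system were found by Bonetti and Bonfanti \cite{BB}. Global weak solutions of \eqref{pde} are due to Heinemann and Rocca \cite{HR}. Their theorem needs $\delta=0$, $p>d$, a $C^2$-domain with $\Gamma_{\rm D}=\partial\Omega$, proportional tensors $\CC$ and $\DD$, $u^0\in H^2$, and
\begin{equation}\label{HRgrowth}
\hc(\theta)\gtrsim(1+\theta)^{\sigma-1},\qquad\hK(\theta)\gtrsim(1+\theta)^\kappa\qquad\text{with }\sigma\ge3\text{ and }\kappa\ge2\sigma .
\end{equation}
Rocca and Rossi \cite{RR} treated $\delta=1$ for \emph{constant} $\rho$, $\hc\equiv1$, $\kappa>1$ and $p>d$. They construct entropic solutions, for which \eqref{pde1} is replaced by an entropy inequality and an energy inequality, and they reach $p=2$ in a still weaker formulation. This approach was carried over to phase separation in \cite{HKRR} and to viscoplasticity in \cite{Ros}; for the isothermal system with $p=2$ see \cite{LRR}. Without damage, weak solutions under growth conditions on $\hc$ go back to \cite{BGu,Rou09}, and Winkler \cite{Win} has recently constructed generalized solutions for constant $\hc$ and $\hK$. We know of no global result for \eqref{pde} with $\delta=1$ and non-constant $\rho$.

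We prove three theorems, each for both values of $\delta$. Put $\kappa_1=\kappa_2=1$ and $\kappa_3=5/3$.
\begin{itemize}
\item If $\sigma>2$ \emph{or} $\kappa>\kappa_d$, weak solutions exist for all $p>1$ and all data of finite energy, on Lipschitz domains and with unrelated tensors (Theorem \ref{thm:main}). Thus either $\hK$ or $\hc$ may be constant. The heat equation holds as an equation, and the energy balances are identities.
\item For $p>d$, regular domains and regular $u^0,v^0$, the condition $\kappa>1$ suffices, and $u$ has the same regularity as in \cite{HR} (Theorem \ref{thm:reg}). This is the whole range of exponents that \cite{RR} covers for constant $\rho$.
\item If $d\in\{2,3\}$, $p\le d$, and $\hc$, $\hK$ are power laws with $\sigma<2$ and $\kappa<\kappa_d$, the first statement is false for every non-constant $\rho$. For constant $\hc$ and $\hK$ it is false for every $p>1$ (Theorem \ref{thm:non}).
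\end{itemize}
The cases that remain undecided are listed in Remark \ref{rem:sharp}.

The existence proof exploits irreversibility through the bound $\int_0^T|\chi_t|\dd t\le1$, valid at almost every material point. This bound pairs with norms in which time is integrated \emph{before} space. We obtain such norms of the temperature from an estimate of how often it crosses a given interval (Lemma \ref{lem:time}); no regularity theory for \eqref{pde2} is needed. For the counterexample we force fast damage on small hot cubes on which $\di u^0$ oscillates. The oscillation hides the term \eqref{cubic} from the evolution, but not from its own $L^1$-norm.

Several tools are borrowed. The weak form of \eqref{pde3} is that of Heinemann and Kraus \cite{HK}, and renormalized inequalities like \eqref{ren} are used in \cite{Win}. The gradient estimates are of Boccardo--Gallou\"et type \cite{BG}, and testing with time differences goes back to Alt and Luckhaus \cite{AL}; for the porous medium equation, fractional time regularity was obtained by other means in \cite{GST}. Truncated test functions for unilateral problems appear in \cite{Gia}. Deriving a lower energy estimate from a one-sided inequality is an idea from rate-independent systems \cite{MR}, and deducing strong convergence of the dissipation from it follows \cite{Rou10}.

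Section \ref{sec:ass} contains the hypotheses, and Section \ref{sec:notion} the solution concept and the theorems. The key estimates are proved in Section \ref{sec:est}. We solve a truncated system in Section \ref{sec:trunc} and remove the truncation in Section \ref{sec:limit}. Section \ref{sec:non} is devoted to non-existence.

\section{Notation and assumptions}\label{sec:ass}

We write $\Omega_t=\Omega\times(0,t)$ and $L^q(X)=L^q(0,T;X)$, and we omit Lebesgue measures and target spaces where no confusion can arise. A hat denotes the primitive vanishing at $0$, and $\cT_M(r)=\max\{-M,\min\{r,M\}\}$. For a temperature $\theta$ we always put
\[
w=\Hc(\theta),\qquad V=\HK(\theta).
\]

\noindent\textbf{Assumptions.} The following hold throughout, with constants $c_0,c_1>0$.
\begin{enumerate}
\item[(A1)] $\Omega$ is a bounded Lipschitz domain and $\Gamma_{\rm D}\subseteq\partial\Omega$ is measurable, possibly empty. We set $U=\{v\in H^1(\Omega;\R^d)\,|\,v=0\text{ on }\Gamma_{\rm D}\}$.
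\item[(A2)] $\hc,\hK\in C([0,\infty))$, and there are $\sigma\ge1$, $\kappa\ge0$, $N\ge1$ with
\[
\hc(\theta)\ge c_0(1+\theta)^{\sigma-1},\qquad\hK(\theta)\ge c_0(1+\theta)^\kappa,\qquad\HK(\theta)\le c_1(1+\Hc(\theta))^N .
\]
\item[(A3)] $a,\gamma\in C([0,1])$, $b,\rho\in C^1([0,1])$ and $a,b\ge c_0$.
\item[(A4)] $\CC$ and $\DD$ are symmetric linear maps on $\R^{d\times d}_{\rm sym}$ with $\CC Z:Z\ge c_0|Z|^2$ and $\DD Z:Z\ge c_0|Z|^2$.
\item[(A5)] $1<p<\infty$ and $\delta\in\{0,1\}$.
\end{enumerate}
The data are said to have \emph{finite energy} if
\begin{gather*}
u^0\in U,\quad v^0\in L^2(\Omega),\quad\chi^0\in W^{1,p}(\Omega),\quad0\le\chi^0\le1,\quad\theta^0\ge0,\quad\Hc(\theta^0)\in L^1(\Omega),\\
\ell\in L^2(\Omega_T),\qquad0\le g\in L^1(\Omega_T).
\end{gather*}
Only Theorem \ref{thm:reg} uses the regularity hypothesis
\begin{enumerate}
\item[(R)] $d\in\{2,3\}$, $p>d$, $\Omega$ is of class $C^2$, $\Gamma_{\rm D}=\partial\Omega$, $a\in C^1([0,1])$, $u^0\in H^2(\Omega)$ and $v^0\in H^1_0(\Omega)$.
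\end{enumerate}

We call $\nu\in L^2(\Omega_T)$ a \emph{rate} if $\nu\ge0$ and $\int_0^T\nu(x,t)\dd t\le1$ for a.e.\ $x$. The main example is $\nu=|\chi_t|$. For $u\in H^1(0,T;U)$ the function $\e(u)(x,\cdot)$ lies in $H^1(0,T)$ for a.e.\ $x$. Hence $E_u(x):=\sup_t|\e(u)(x,t)|$ satisfies, for every rate $\nu$,
\begin{align}
&E_u\le|\e(u(0))|+\int_0^T|\e(u_t)|\dd t,\label{E1}\\
&\iT E_u^2\nu\le\io E_u^2\le\|\e(u(0))\|_{L^2}^2+2\|\e(u)\|_{L^2(\Omega_T)}\|\e(u_t)\|_{L^2(\Omega_T)}.\label{E2}
\end{align}

\section{Notion of weak solutions and main results}\label{sec:notion}

We use the abbreviations
\begin{align*}
\cD&=a(\chi)\DD\e(u_t):\e(u_t)+|\chi_t|^2,&
S&=\chi_t+\rho(\chi)\di u_t+\rho'(\chi)\di(u)\chi_t,\\
\Phi(\chi)&=\io\frac1p|\nabla\chi|^p,&
f&=\gamma(\chi)+\frac{b'(\chi)}2\CC\e(u):\e(u)-\theta-\rho'(\chi)\theta\di u .
\end{align*}
Then \eqref{pde1} reads $w_t-\Delta V=F$ with $F=g+\delta\cD-\theta S$. As usual for $L^1$-sources, we keep track of the result of multiplying this equation by cut-off functions of $\theta$.

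\begin{definition}\label{def:super}
Let $F\in L^1(\Omega_T)$. A function $\theta\ge0$ is a \emph{supersolution} with source $F$ and initial value $\theta^0\geq0$ if $w\in L^\infty(L^1)$, $\cT_k(\theta)\in L^2(H^1)$ for all $k>0$, and
\begin{equation}\label{ren}
\iT\big(-H_\eta(\theta)\zeta_t+\eta(\theta)\nabla V\cdot\nabla\zeta\big)-\io H_\eta(\theta^0)\zeta(0)
\ge\iT\big(|\eta'(\theta)|\hK(\theta)|\nabla\theta|^2+\eta(\theta)F\big)\zeta
\end{equation}
for all non-increasing Lipschitz functions $\eta:[0,\infty)\to[0,\infty)$ with compact support and all $0\le\zeta\in C^1(\OL{\Omega_T})$ with $\zeta(T)=0$. Here $H_\eta(\theta)=\int_0^\theta\hc\,\eta$.
\end{definition}

\begin{definition}\label{def:weak}
A \emph{weak solution} of \eqref{pde} is a quadruple $(u,\theta,\chi,\xi)$ with
\begin{align*}
&u\in H^1(0,T;U)\cap H^2(0,T;U^*),\quad u(0)=u^0,\quad u_t(0)=v^0,\\
&0\le\theta\in L^2(\Omega_T),\quad w\in L^\infty(L^1),\quad V\in L^1(W^{1,1}),\quad\rho'(\chi)\theta\di(u)\chi_t\in L^1(\Omega_T),\\
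&\chi\in L^\infty(W^{1,p})\cap H^1(0,T;L^2(\Omega)),\quad\chi(0)=\chi^0,\quad\chi\ge0,\quad\chi_t\le0,\\
&\xi\in L^1(\Omega_T),\quad\xi\le0,\quad\xi\chi=0,
\end{align*}
which has the following properties.
\begin{itemize}
\item[(i)] Heat equation: with $F=g+\delta\cD-\theta S$, for a.e.\ $t$ and all $\zeta\in C^1(\OL\Omega)$,
\begin{equation}\label{weak1}
\io w(t)\zeta+\iot\nabla V\cdot\nabla\zeta=\io\Hc(\theta^0)\zeta+\iot F\zeta,
\end{equation}
and $\theta$ is a supersolution with source $F$ and initial value $\theta^0$.
\item[(ii)] Balance of forces: for a.e.\ $t$ and all $\zeta\in U$,
\begin{equation}\label{weak2}
\langle u_{tt},\zeta\rangle+\io\big(a(\chi)\DD\e(u_t)+b(\chi)\CC\e(u)-\rho(\chi)\theta\Id\big):\e(\zeta)=\io\ell\cdot\zeta .
\end{equation}
\item[(iii)] One-sided variational inequality: for all $\zeta\in L^p(W^{1,p})\cap L^\infty(\Omega_T)$ with $\zeta\le0$,
\begin{equation}\label{weak3}
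\iT\big((\chi_t+f+\xi)\zeta+|\nabla\chi|^{p-2}\nabla\chi\cdot\nabla\zeta\big)\ge0 .
\end{equation}
\item[(iv)] Partial energy identity: for every $t\in[0,T]$,
\begin{equation}\label{weak4}
\Phi(\chi(t))+\iot\big(|\chi_t|^2+f\chi_t\big)=\Phi(\chi^0).
\end{equation}
\end{itemize}
\end{definition}

By \eqref{E2}, the function $f\chi_t$ is integrable. In \cite{HR}, the relation corresponding to (iv) is only an inequality. Since $\xi$ vanishes where $\chi>0$, item (iii) implies
\begin{equation}\label{VI}
\iT\big((\chi_t+f)y+|\nabla\chi|^{p-2}\nabla\chi\cdot\nabla y\big)\le0\qquad\text{for all }y\in L^p(W^{1,p})\text{ with }0\le y\le\chi .
\end{equation}
For $\delta=1$, weak solutions obey both laws of thermodynamics.

\begin{lemma}\label{lem:laws}
For every weak solution, the total energy
\[
\mathcal E=\Phi(\chi)+\io\Big(w+\frac12|u_t|^2+\frac{b(\chi)}2\CC\e(u):\e(u)+\widehat\gamma(\chi)\Big)
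\]
satisfies $\mathcal E(t)+(1-\delta)\iot\cD=\mathcal E(0)+\iot(g+\ell\cdot u_t)$ for a.e.\ $t$. Moreover, let $s(\theta)=\int_1^\theta\hc(r)r^{-1}\dd r$ and assume $s(\theta^0)\in L^1(\Omega)$. Then $s(\theta)\in L^\infty(L^1)$, in particular $\theta>0$ a.e., and in the sense of distributions
\[
\partial_t\big(s(\theta)+\chi+\rho(\chi)\di u\big)-\di\frac{\hK(\theta)\nabla\theta}\theta\ge\frac{\hK(\theta)|\nabla\theta|^2}{\theta^2}+\frac{g+\delta\cD}\theta .
\]
\end{lemma}

\begin{proof}
For the first claim add \eqref{weak1} with $\zeta=1$, the time integral of \eqref{weak2} with $\zeta=u_t$, and \eqref{weak4}. The chain rule for the elastic energy is applied for a.e.\ fixed $x$, and it can be integrated over $\Omega$ by \eqref{E2}.

For the second claim take $\eta_n(\theta)=((\theta+\frac1n)^{-1}-\frac1n)^+$ in \eqref{ren}. We may replace $H_{\eta_n}$ by $s_n(\theta)=\int_1^\theta\hc\,\eta_n$, which differs from it by a constant. Since $\theta\eta_n(\theta)\le1$, test functions depending only on time give, for a.e.\ $t$,
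\[
\io s_n(\theta(t))\ge\io s_n(\theta^0)+\iot\big(|\eta_n'(\theta)|\hK(\theta)|\nabla\theta|^2+\eta_n(\theta)(g+\delta\cD)\big)-\|S\|_{L^1}.
\]
We have $s_n\le w$, $|s_n|\uparrow|s|$, $\eta_n\uparrow\theta^{-1}$ and $|\eta_n'|\uparrow\theta^{-2}$. Thus $s(\theta)\in L^\infty(L^1)$, and the right-hand side of the asserted inequality is integrable. So is the flux, which is bounded by $|\nabla V|+C\hK(\theta)^{1/2}|\nabla\theta|/\theta$. Dominated convergence in \eqref{ren} and $S=\partial_t(\chi+\rho(\chi)\di u)$ finish the proof.
\end{proof}

\begin{theorem}\label{thm:main}
Assume {\rm(A1)--(A5)} and
\begin{equation}\label{G}
\sigma>2\qquad\text{or}\qquad\kappa>\kappa_d:=\max\{1,3-4/d\}.
\end{equation}
Then \eqref{pde} has a weak solution for all data of finite energy.
\end{theorem}

\begin{theorem}\label{thm:reg}
Assume {\rm(A1)--(A5)}, {\rm(R)} and $\kappa>1$, and let the data have finite energy. Then \eqref{pde} has a weak solution with $\theta\in L^2(H^1)$ and
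\begin{equation}\label{ureg}
u\in H^1(0,T;H^2(\Omega))\cap W^{1,\infty}(0,T;H^1_0(\Omega))\cap H^2(0,T;L^2(\Omega)).
\end{equation}
In particular, \eqref{pde2} holds a.e.\ in $\Omega_T$.
\end{theorem}

To state the converse we put
\[
\beta=\Big(1-\frac dp\Big)^+,\qquad\sigma_*=\frac{2d}{d+2\beta},\qquad\kappa_*=\frac{3d-4+2\beta}{d+2\beta}.
\]
For $d\in\{2,3\}$ we always have $\sigma_*>1$ and $\kappa_*\ge1$. If $p\le d$, then $\sigma_*=2$ and $\kappa_*=\kappa_d$.

\begin{theorem}\label{thm:non}
Assume {\rm(A1)--(A5)}, let $d\in\{2,3\}$, and let $\rho'(\chi_*)\ne0$ for some $\chi_*\in(0,1)$. Suppose that, as $\theta\to\infty$, one of the following holds:
\begin{itemize}
\item[\rm(a)] $\Hc(\theta)=o(\theta^{\sigma_*})$ and $\HK(\theta)=o(\theta^{\kappa_*+1})$;
\item[\rm(b)] $d=2$, $\Hc(\theta)=O(\theta^{\sigma'})$ for some $\sigma'<\sigma_*$, and $\HK(\theta)=O(\theta^2)$.
\end{itemize}
Then there are $u^0\in H^1_0(\Omega)$, $\chi^0\in W^{1,p}(\Omega)$ with $0\le\chi^0\le1$, and $0\le g_*\in L^1(\Omega_T)$, arbitrarily close to $0$, $\chi_*$ and $0$ in these spaces, such that \eqref{pde} has no weak solution for any data $(u^0,v^0,\theta^0,\chi^0,\ell,g)$ of finite energy with $g\ge(1-\delta)g_*$.
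\end{theorem}

For $\delta=1$ the conclusion includes the isolated body, $g=0$ and $\ell=0$.

\begin{remark}\label{rem:sharp}
Let $\hc=(1+\theta)^{\sigma-1}$ and $\hK=(1+\theta)^\kappa$, and let $\rho$ be non-constant. For $d\in\{2,3\}$ and $p\le d$, solvability for all data of finite energy holds if $\sigma>2$ or $\kappa>\kappa_d$, and it fails if $\sigma<2$ and $\kappa<\kappa_d$. For $d=2$, constant heat capacity and any $p>1$, it holds \emph{if and only if} $\kappa>1$.

For $p\le d$ we do not decide the borderline $\sigma=2$, $\kappa\le\kappa_d$, nor the borderline $\kappa=5/3$, $\sigma\le2$ in three dimensions. For $p>d$ a gap remains between \eqref{G} and the hypotheses of Theorem \ref{thm:non}.

Theorem \ref{thm:non} concerns solutions for which \eqref{cubic} is integrable; it does not exclude entropic solutions. The roughness of $u^0$ matters as well: for $d=3<p$, $\sigma=1$ and $1<\kappa<\kappa_*$, Theorem \ref{thm:reg} restores existence under (R).
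\end{remark}

\section{Estimates for the single equations}\label{sec:est}

\subsection{The heat equation}

In this subsection and the next, $\theta$ is a supersolution with source $F$, and $B,Y\ge1$ satisfy
\begin{equation}\label{BY}
\|w\|_{L^\infty(L^1)}\le B,\qquad B+\|F\|_{L^1(\Omega_T)}\le Y .
\end{equation}
Constants $C$ may depend on $B$, on $T$, on (A1)--(A2) and on the exponents involved, but not on $Y$.

\begin{lemma}\label{lem:space}
\begin{itemize}
\item[\rm(i)] For every Borel function $h\ge0$ we have $\iT h(\theta)\hK(\theta)|\nabla\theta|^2\le Y\int_0^\infty h$.
\item[\rm(ii)] For $0<m<\kappa+1$ we have $\|(1+\theta)^{m/2}\|_{L^2(H^1)}^2\le CY$.
\item[\rm(iii)] There is $s=s(N)>1$ such that $\|V\|_{L^s(W^{1,s})}\le CY$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) By monotone convergence we may assume that $h$ is bounded with compact support. Put $\eta(\theta)=\int_\theta^\infty h$, so that $\eta\le\|h\|_{L^1}$ and $0\le H_\eta\le\|h\|_{L^1}w$. Now use in \eqref{ren} non-increasing functions $\zeta=\zeta(t)$ which increase to $1$ on $[0,T)$.

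(ii) The gradient is bounded by (i) with $h=(1+\theta)^{m-\kappa-2}$. For a.e.\ $t$ we have $\theta(t)\le C$ on half of $\Omega$, so Poincar\'e's inequality bounds the full norm.

(iii) Let $\alpha=1/(8N)$. By (i) with $h=\hK(1+\HK)^{-1-\alpha}$,
\[
\iT|\nabla V|^2(1+V)^{-1-\alpha}\le Y/\alpha .
\]
As in (ii), and since $H^1\subseteq L^4$, this gives $\|(1+V)^{1-\alpha}\|_{L^1(L^2)}\le CY$. By (A2), $\|(1+V)^{4\alpha}\|_{L^\infty(L^2)}\le C$. Hence $\iT(1+V)^{1+3\alpha}\le CY$, and H\"older's inequality yields the claim with $s=(1+3\alpha)/(1+2\alpha)$.
\end{proof}

The next lemma provides regularity in time. Its estimate \eqref{cross} does not involve the conductivity. We write $\mathrm d_hz(t)=z(t+h)-z(t)$.

\begin{lemma}\label{lem:time}
\begin{itemize}
\item[\rm(i)] Let $0\le k<l$ and $0<h<T$. Let $\Sigma$ be the set of $(x,t)\in\Omega_{T-h}$ for which one of the values $\theta(x,t)$, $\theta(x,t+h)$ is $\le k$ and the other is $\ge l$. Then
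\begin{equation}\label{cross}
\big(\Hc(l)-\Hc(k)\big)|\Sigma|\le ChY .
\end{equation}
\item[\rm(ii)] For $0<m<1$ and $1\le q<\infty$ we have $\io\|(1+w(x,\cdot))^m\|_{L^q(0,T)}\dd x\le CY$.
\item[\rm(iii)] For $0<m<1$ and every rate $\nu$ with $\|\nu\|_{L^2}^2\le Y$ we have $\iT(1+w)^m\nu\le CY$.
\item[\rm(iv)] Every sequence of supersolutions satisfying \eqref{BY} with fixed $B$ and $Y$ has a subsequence which converges a.e.\ in $\Omega_T$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $\eta\le1$ be as in Definition \ref{def:super}, and let $P(\zeta)$ be the left-hand side of \eqref{ren} minus $\iT\eta(\theta)F\zeta$. The functional $P$ is linear and positive. Moreover $P(\phi)\le Y$ for every non-increasing $\phi=\phi(t)$ with $\phi(0)=1$ and $\phi(T)=0$. Hence $|P(\zeta)|\le Y\|\zeta\|_{L^\infty}$, and so
\begin{equation}\label{meas}
\Big|\iT\big(-H_\eta(\theta)\zeta_t+\eta(\theta)\nabla V\cdot\nabla\zeta\big)\Big|\le2Y\|\zeta\|_{L^\infty}
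\end{equation}
for all $\zeta\in C^1(\OL{\Omega_T})$ vanishing near $t=0$ and $t=T$. Since $H_\eta(\theta)$ and $\eta(\theta)\nabla V$ lie in $L^2$, approximation extends \eqref{meas} to all bounded $\zeta\in H^1(\Omega_T)$ with $\zeta(0)=\zeta(T)=0$.

Put $L=\HK(l)-\HK(k)$ and consider the following functions of $\theta$:
\[
\eta_1=\cT_1\Big(\frac{(\HK(l)+L-V)^+}L\Big),\qquad\eta_2=\cT_1\Big(\frac{(\HK(k)-V)^+}L\Big),\qquad\psi=\cT_1\Big(\frac{(V-\HK(k))^+}L\Big).
\]
The difference $\eta_1-\eta_2$ takes values in $[0,1]$, equals $1$ for $\theta\in[k,l]$, and vanishes unless $V$ lies in an interval of length $3L$. Let $z=H_{\eta_1}(\theta)-H_{\eta_2}(\theta)$ and $J=(\eta_1-\eta_2)\nabla V$. Lemma \ref{lem:space}(i) gives $\int_{\{V\in I\}}|\nabla V|^2\le Y|I|$ for every interval $I$. Therefore
\[
\|J\|_{L^2}^2\le3LY,\qquad\|\nabla\psi\|_{L^2}^2\le Y/L .
\]
We apply \eqref{meas} to $\eta_1$ and $\eta_2$ with $\zeta(t)=\int_{t-h}^t1_{(0,T-h)}(s)\,\mathrm d_h\psi(s)\dd s$. Since $|\zeta|\le h$ and $\|\nabla\zeta\|_{L^2}\le2h\|\nabla\psi\|_{L^2}$, we get
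\[
\int_{\Omega_{T-h}}\mathrm d_hz\,\mathrm d_h\psi=-\iT z\zeta_t\le4hY+2h\|J\|_{L^2}\|\nabla\psi\|_{L^2}\le8hY .
\]
Both $z$ and $\psi$ are non-decreasing in $\theta$, so the integrand on the left is non-negative. On $\Sigma$ it is at least $\Hc(l)-\Hc(k)$.

(ii) Let $n=3/m>3$ and $y=(1+w)^{1/n}$. For $y_1<y_2$ we have
\[
(y_2-y_1)^3=6\iint_{y_1<r<s<y_2}(s-r)\dd r\dd s .
\]
By Fubini's theorem, \eqref{cross} and the inequality $s^n-r^n\ge s^{n-1}(s-r)$,
\begin{equation}\label{trans}
\int_{\Omega_{T-h}}|\mathrm d_hy|^3\le ChY\int_1^\infty\!\!\int_1^s\frac{s-r}{s^n-r^n}\dd r\dd s\le ChY\int_1^\infty s^{2-n}\dd s\le ChY .
\end{equation}
Let $0<\alpha<1/3$. Multiply by $h^{-1-3\alpha}$, integrate over $h\in(0,T)$ and use $\iT y^3\le C$. This gives $\io\|y(x,\cdot)\|^3_{W^{\alpha,3}(0,T)}\dd x\le CY$. For $\alpha$ close to $1/3$ we have $W^{\alpha,3}(0,T)\subseteq L^{3q}(0,T)$, and (ii) follows.

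(iii) Choose $q\ge2$ so large that $mq'<1$, where $q'=q/(q-1)$. For a.e.\ $x$, interpolation between $L^1$ and $L^2$ gives $\|\nu(x,\cdot)\|_{L^{q'}}\le\|\nu(x,\cdot)\|_{L^2}^{2/q}$. We use H\"older's inequality first in time and then in space, and conclude with (ii):
\[
\iT(1+w)^m\nu\le\Big(\io\|(1+w)^{mq'}\|_{L^{q-1}(0,T)}\Big)^{1/q'}\|\nu\|_{L^2(\Omega_T)}^{2/q}\le CY^{1/q'+1/q}=CY .
\]

(iv) Fix $k$. The functions $\cT_k(\theta)$ are bounded in $L^2(H^1)$. They are a fixed Lipschitz function of $y$, so their time translates are controlled by \eqref{trans}. Hence they are relatively compact in $L^2(\Omega_T)$ by the Kolmogorov--Riesz theorem. Since $|\{\theta>k\}|\le C/k$, a diagonal argument proves the claim.
\end{proof}

\subsection{The cubic coupling term}

In the applications $e$ will be $1+|\e(u)|$ and $\nu$ will be $|\chi_t|$. For large data it is essential that the bound is sublinear in $Y$.

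\begin{lemma}\label{lem:cubic}
Let $e\ge0$ be measurable, let $\nu$ be a rate, and assume
\begin{equation}\label{enu}
\|e\|_{L^\infty(L^2)}\le B,\qquad\|\nu\|_{L^2}^2\le Y,\qquad\iT e^2\nu\le BY^{1/2}.
\end{equation}
Suppose that \eqref{G} holds, or that $\kappa>1$ and $\|e\|_{L^\infty(L^3)}\le B$. Then there are $\lambda>0$ and $\mu<1$, depending only on $\sigma$, $\kappa$ and $d$, such that
\[
\iT\theta^{1+\lambda}e\,\nu\le CY^\mu,\qquad\iT\theta^{2+\lambda}\le CY .
\]
\end{lemma}

\begin{proof}
\emph{Case $\sigma>2$.} Choose $\lambda$ with $2+2\lambda<\sigma$. Since $\theta^\sigma\le Cw$, Lemma \ref{lem:time}(iii) gives
\[
\iT\theta^{1+\lambda}e\nu\le\Big(\iT\theta^{2+2\lambda}\nu\Big)^{1/2}\Big(\iT e^2\nu\Big)^{1/2}\le CY^{3/4}.
\]

\emph{Case $\kappa>\kappa_d$.} Choose $q\in(\kappa_d+1,4)$ and $\lambda$ with $m:=(1+\lambda)q<\kappa+1$. Then $q>2$. Moreover $H^1\subseteq L^{4/(q-2)}$, because $q>8/3$ if $d=3$. By Lemma \ref{lem:space}(ii),
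\[
\iT\theta^me^{4-q}\le\int_0^T\|\theta^m\|_{L^{2/(q-2)}}\|e\|_{L^2}^{4-q}\dd t\le CY .
\]
H\"older's inequality applied to $\theta^{1+\lambda}e\nu=(e^2\nu)^{1-2/q}(\nu^2)^{1/q}(\theta^me^{4-q})^{1/q}$ now gives the first bound with $\mu=\frac12+\frac1q<1$.

\emph{Case $\kappa>1$ and $\|e\|_{L^\infty(L^3)}\le B$.} Choose $2+2\lambda<m<\kappa+1$. By Lemma \ref{lem:space}(ii) and $H^1\subseteq L^6$,
\[
\iT\theta^{1+\lambda}e\nu\le Y^{1/2}\Big(\int_0^T\|\theta^{2+2\lambda}\|_{L^3}\|e\|_{L^3}^2\dd t\Big)^{1/2}\le CY^{\frac12+\frac{1+\lambda}m}.
\]

The second bound follows from \eqref{BY} in the first case and from Lemma \ref{lem:space}(ii) in the other two.
\end{proof}

\subsection{The balance of forces}

Let $\tilde a,\tilde b\in L^\infty(\Omega_T)$ with $\tilde a\ge c_0$, and let $G\in L^2(\Omega_T;\R^{d\times d}_{\rm sym})$. Consider the linear problem
\begin{equation}\label{lin}
\langle u_{tt},\zeta\rangle+\io\big(\tilde a\DD\e(u_t)+\tilde b\CC\e(u)-G\big):\e(\zeta)=\io\ell\cdot\zeta\quad(\zeta\in U),\qquad(u,u_t)(0)=(u^0,v^0).
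\end{equation}
Parts (ii) and (iii) below serve only for Theorem \ref{thm:reg}. The test function in (ii) is the one used in \cite{HR,RR}.

\begin{lemma}\label{lem:lin}
\begin{itemize}
\item[\rm(i)] Problem \eqref{lin} has a unique solution in $H^1(0,T;U)\cap H^2(0,T;U^*)$. Its norm is at most $C(\|u^0\|_{H^1}+\|v^0\|_{L^2}+\|G\|_{L^2}+\|\ell\|_{L^2})$, where $C$ depends on $\tilde a,\tilde b$ only through $c_0$ and their $L^\infty$-norms.
\item[\rm(ii)] If {\rm(R)} holds, $\tilde a,\tilde b\in L^\infty(W^{1,p})$ and $G\in L^2(H^1)$, then $u$ satisfies \eqref{ureg}.
\item[\rm(iii)] If in addition $\tilde a\in C(\OL{\Omega_T})$ and $1<q\le2$, then $\|\e(u)\|_{L^\infty(L^3)}\le C(1+\|G\|_{L^q(L^3)})$. Here $C$ is independent of $G$, and it depends on $\tilde a,\tilde b$ only through $c_0$, their $L^\infty$-norms and the modulus of continuity of $\tilde a$.
\end{itemize}
\end{lemma}

\begin{proof}
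(i) Testing with $u_t$ and using $\|\e(u(t))\|_{L^2}^2\le2\|\e(u^0)\|_{L^2}^2+2T\iot|\e(u_t)|^2$, Gronwall's lemma and Korn's inequality, we obtain the estimate and uniqueness. Existence follows by Galerkin's method.

(ii) Let $Lv=-\di\DD\e(v)$. On $C^2$-domains the Dirichlet problem for $L$ is $H^2$-regular, so $\|v\|_{H^2}\le C\|Lv\|_{L^2}$ on $H^2\cap H^1_0$. We use the eigenfunctions of $L$ as a Galerkin basis and test with $Lu_t$. Since $p>d$, the embedding $H^1\subseteq L^{2p/(p-2)}$ is compact. Hence
\[
\|\DD\e(u_t)\nabla\tilde a\|_{L^2}\le\frac{c_0}4\|Lu_t\|_{L^2}+C\|u_t\|_{H^1},\qquad
\|\di(\tilde b\CC\e(u))\|_{L^2}\le C\Big(1+\int_0^t\|Lu_t\|_{L^2}\Big).
\]
It follows that
\[
\frac{\mathrm d}{\mathrm dt}\io\DD\e(u_t):\e(u_t)+c_0\|Lu_t\|_{L^2}^2\le C\Big(1+\|u_t\|_{H^1}^2+\int_0^t\|Lu_t\|_{L^2}^2+\|G\|_{H^1}^2+\|\ell\|_{L^2}^2\Big).
\]
Gronwall's lemma and a comparison in the equation give \eqref{ureg}.

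(iii) We use the following special case of the mixed-norm theory of Dong and Kim \cite[Theorem 7.2 and Section 8]{DK}. Let $\Omega$ be a bounded $C^1$-domain, and let $\mathbf A$ be a continuous tensor field on $\OL{\Omega_T}$ with $\mathbf AZ:Z\ge c|Z|^2$ for all $Z\in\R^{d\times d}$. If $v\in L^2(0,t;H^1_0)$ solves $v_t-\di(\mathbf A\nabla v)=\di H$ with $v(0)=0$ and $H\in L^2(0,t;L^3)$, then
\[
\|\nabla v\|_{L^q(0,t;L^3)}\le C\|H\|_{L^q(0,t;L^3)} .
\]
The constant is independent of $t\le T$ and depends on $\mathbf A$ only through $c$, its supremum and its modulus of continuity.

We take $\mathbf AZ=\tilde a\DD Z^{\rm sym}+\frac12c_0^2((\operatorname{tr}Z)\Id-Z^\top)$. The added term does not change the operator, and it ensures $\mathbf AZ:Z\ge\frac12c_0^2|Z|^2$. Fix $z\in L^2(H^2\cap H^1_0)\cap H^1(0,T;L^2)$ with $z(0)=v^0$, and write $\ell-z_t=\di G_0$ with $G_0\in L^2(H^1)$. Then $v=u_t-z$ solves the above problem with $H=\tilde b\CC\e(u)-G+\mathbf A\nabla z+G_0$, which lies in $L^2(L^3)$ by (ii). Hence
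\[
\|\e(u(t))\|_{L^3}^q\le C+C\int_0^t\|\nabla u_t\|_{L^3}^q\le C\Big(1+\|G\|_{L^q(L^3)}^q+\int_0^t\|\e(u)\|_{L^3}^q\Big),
\]
and Gronwall's lemma applies.
\end{proof}

\section{Existence of solutions for the truncated system}\label{sec:trunc}

In this section and the next, the hypotheses of Theorem \ref{thm:main} or of Theorem \ref{thm:reg} are in force. We truncate the temperature at a height $n\in\N$ in the coupling terms. Only the damage equation is discretized in time, and a delay in the temperature decouples the three equations.

\subsection{Time-discrete system}

Let $T/\tau\in\N$, $t_j=j\tau$ and $I_j=(t_{j-1},t_j]$. Put $b[r,s]=\int_0^1b'(s+\iota(r-s))\dd\iota$, so that $b(r)-b(s)=b[r,s](r-s)$. We start from $(u^0,v^0,\chi^0,\cT_n(\theta^0))$. If $(u,\theta,\chi)$ is known on $[0,t_{j-1}]$, we set $u^{j-1}=u(t_{j-1})$, $\chi^{j-1}=\chi(t_{j-1})$ and
\[
\Theta^1=0,\qquad\Theta^j=\frac1\tau\int_{I_{j-1}}\cT_n(\theta)\dd t\quad(j\ge2).
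\]
The solution is extended to $I_j$ in three steps.

\smallskip\noindent\textbf{Damage process.} Let
\[
f^j(r)=\gamma(r)+\tfrac12b[r,\chi^{j-1}]\CC\e(u^{j-1}):\e(u^{j-1})-\Theta^j\big(1+\rho'(r)\di u^{j-1}\big).
\]
This function is continuous in $r$, and $\sup_r|f^j(r)|\in L^1(\Omega)$. By the direct method, the functional
\[
\psi\mapsto\Phi(\psi)+\io\Big(\frac{|\psi-\chi^{j-1}|^2}{2\tau}+\int_0^\psi f^j(r)\dd r\Big)
\]
has a minimizer $\chi^j$ on $\{\psi\in W^{1,p}(\Omega)\,|\,0\le\psi\le\chi^{j-1}\}$. On $I_j$, let $\chi$ be the affine interpolant of $\chi^{j-1},\chi^j$, and let $b_\tau$ be that of $b(\chi^{j-1}),b(\chi^j)$. On $I_j$ we also set $\OL\chi=\chi^j$, $\UL u=u^{j-1}$, $\Theta=\Theta^j$ and $f_\tau=f^j(\chi^j)$. The first variation yields
\begin{equation}\label{dVI}
\io\big((\chi_t+f_\tau)(\psi-\OL\chi)+|\nabla\OL\chi|^{p-2}\nabla\OL\chi\cdot\nabla(\psi-\OL\chi)\big)\ge0\qquad\text{for }0\le\psi\le\chi^{j-1}.
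\end{equation}
The choice $\psi=\chi^{j-1}$ and the convexity of $\Phi$ give $\Phi(\chi^j)+\tau\io(|\chi_t|^2+f_\tau\chi_t)\le\Phi(\chi^{j-1})$. Since $\Phi(\chi(t))$ is convex on $I_j$, we obtain for all $t$
\begin{equation}\label{dEI}
\Phi(\chi(t))+\iot\big(|\chi_t|^2+f_\tau\chi_t\big)\le\Phi(\chi^0).
\end{equation}

\noindent\textbf{Balance of forces.} We continue $u$ as the solution of \eqref{lin} with $\tilde a=a(\chi)$, $\tilde b=b_\tau$ and $G=\rho(\chi)\Theta\Id$.

\smallskip\noindent\textbf{Heat equation.} Let $\cD$ be as in Section \ref{sec:notion}, and let $S_\tau=(1+\rho'(\OL\chi)\di\UL u)\chi_t+\rho(\chi)\di u_t$. We solve, with no-flux condition,
\begin{equation}\label{dheat}
w_t-\Delta V=F_\tau:=\cT_{1/\tau}(g+\delta\cD)-\cT_n(\theta)\,\cT_{1/\tau}(S_\tau).
\end{equation}
In the unknown $w$, the diffusion coefficient $(\hK/\hc)\circ\Hc^{-1}$ is continuous and positive. The source is continuous in $w$ and bounded by $(1+n)/\tau$, and it is non-negative for $w\le0$ if we put $\theta=0$ there. Freeze the coefficient outside $[0,M]$, where $M=\Hc(n)+T(1+n)/\tau$. Then Schauder's theorem in $L^2(\Omega\times I_j)$ gives a solution $w\in L^2(I_j;H^1)\cap H^1(I_j;(H^1)^*)$. The weak maximum principle shows $0\le w(t)\le\Hc(n)+t(1+n)/\tau$, so $w$ solves \eqref{dheat}.

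\smallskip
This defines $(u,\theta,\chi)$ on $[0,T]$. Testing \eqref{dheat} with $\eta(\theta)\zeta$ shows that $\theta$ is a supersolution with source $F_\tau$. Moreover, $|\chi_t|$ is a rate.

Let $\mathcal M=\Phi(\chi)+\frac12\io(|u_t|^2+b_\tau\CC\e(u):\e(u))$. We test the balance of forces with $u_t$ and add \eqref{dEI}. Using $\partial_tb_\tau=b[\chi^j,\chi^{j-1}]\chi_t$ on $I_j$ and $\iT|\gamma(\OL\chi)\chi_t|\le C$, we find
\begin{equation}\label{mech}
\mathcal M(t)+\iot\cD\le C+\iot(\Theta S_\tau+\ell\cdot u_t)+R_\tau,
\end{equation}
where $R_\tau=\frac12\iT|\partial_tb_\tau|\,|\CC\e(u):\e(u)-\CC\e(\UL u):\e(\UL u)|$.

\begin{lemma}\label{lem:tau}
For every $n$ there is a step size $\tau=\tau_n\le1/n$ such that
\begin{equation}\label{err}
R_\tau+\big\|\Theta S_\tau-\cT_n(\theta)\cT_{1/\tau}(S_\tau)\big\|_{L^1(\Omega_T)}+\sqrt\tau\iT\cD\le1 .
\end{equation}
\end{lemma}

\begin{proof}
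Fix $n$ and let $X=\|\e(u_t)\|_{L^2(\Omega_T)}$. We have $|\partial_tb_\tau|\le C|\chi_t|$ and $|\e(u)-\e(\UL u)|\le\sqrt\tau\|\e(u_t)(x,\cdot)\|_{L^2(0,T)}$. Hence \eqref{E1} gives
\[
R_\tau\le C\sqrt\tau(1+X^2),\qquad\iT|\Theta S_\tau|\le Cn(1+X).
\]
For small $\tau$, \eqref{mech} therefore yields $\sup_t\mathcal M+\iT\cD\le C_n$, with $C_n$ independent of $\tau$. Since $(E_u|\chi_t|)^{4/3}=(E_u^2|\chi_t|)^{2/3}(|\chi_t|^2)^{1/3}$, it follows from \eqref{E2} that $\|S_\tau\|_{L^{4/3}}\le C_n$. Thus $F_\tau$ is bounded in $L^1(\Omega_T)$ and $w$ is bounded in $L^\infty(L^1)$.

By Lemma \ref{lem:time}(iv), the functions $\cT_n(\theta)$ form a relatively compact subset of $L^4(\Omega_T)$ as $\tau$ varies. The delayed averaging operators that map $\cT_n(\theta)$ to $\Theta$ are contractions on $L^4(\Omega_T)$ and converge strongly to the identity. Hence they converge uniformly on compact sets. The middle term of \eqref{err} is therefore at most
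\[
\|\Theta-\cT_n(\theta)\|_{L^4}\|S_\tau\|_{L^{4/3}}+n\tau^{1/3}\|S_\tau\|_{L^{4/3}}^{4/3}\to0\qquad\text{as }\tau\downarrow0 .
\]
The other two terms are at most $C_n\sqrt\tau$.
\end{proof}

\subsection{A priori estimates}

From now on $\tau=\tau_n$, and we denote the corresponding objects by $u_n,\theta_n,\chi_n,\Theta_n,b_n,f_n,S_n,\cD_n,F_n$. We also put $e_n=1+|\e(\UL u_n)|$ and $\nu_n=|\partial_t\chi_n|$.

\begin{lemma}[A priori estimates independent of $n$]\label{lem:apriori}
The following sequences are bounded.
\begin{itemize}
\item[\rm(i)] First a priori estimate: $\{u_n\}$ in $L^\infty(H^1)\cap W^{1,\infty}(0,T;L^2)$, $\{\chi_n\}$ and $\{\OL\chi_n\}$ in $L^\infty(W^{1,p})$, $\{w_n\}$ in $L^\infty(L^1)$, and $\{(1-\delta)\cD_n\}$ in $L^1(\Omega_T)$.
\item[\rm(ii)] Second a priori estimate, under the hypotheses of Theorem \ref{thm:reg}: $\{\e(u_n)\}$ in $L^\infty(L^3)$.
\item[\rm(iii)] Third a priori estimate: $\{\cD_n\}$, $\{F_n\}$, $\{\theta_n^{2+\lambda}\}$, $\{\theta_n^{1+\lambda}e_n\nu_n\}$ and $\{\Theta_n^{1+\lambda}e_n\nu_n\}$ in $L^1(\Omega_T)$, with $\lambda$ from Lemma \ref{lem:cubic}.
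\end{itemize}
\end{lemma}

We drop the index $n$ in the proofs.

\begin{proof}[Proof of the first a priori estimate]
Integrate \eqref{dheat} over $\Omega_t$, add \eqref{mech} and use \eqref{err}. This gives
\[
\mathcal M(t)+\io w(t)+(1-\delta)\iot\cD\le C+\iot(g+\ell\cdot u_t),
\]
and Gronwall's lemma and Korn's inequality apply.
\end{proof}

\begin{proof}[Proof of the second a priori estimate]
We test \eqref{dheat} with $(1+\theta)^{-1}$. By the first estimate and \eqref{E1},
\[
X:=\iT\Big(\frac{\hK(\theta)|\nabla\theta|^2}{(1+\theta)^2}+\frac{\cT_{1/\tau}(\delta\cD)}{1+\theta}\Big)\le\io w(T)+\iT|S_\tau|\le C+C\iT\sqrt\cD .
\]
For $\delta=0$ the right-hand side is bounded. For $\delta=1$ we use $\sqrt\cD\le\cT_{1/\tau}(\cD)^{1/2}+\sqrt\tau\,\cD$. Together with \eqref{err} and $\iT(1+\theta)\le C$, this gives $X\le C+CX^{1/2}$. So $X\le C$ in both cases.

Let $q=\min\{\kappa,2\}>1$. As in Lemma \ref{lem:space}(ii), it follows that $(1+\theta)^{q/2}$ is bounded in $L^2(H^1)$. Hence $\theta$ and $\Theta$ are bounded in $L^q(L^3)$.

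To apply Lemma \ref{lem:lin}(iii) we need a modulus of continuity of $\chi$ which does not depend on $n$. For $\delta=0$, the first estimate bounds $\chi_t$ in $L^2(\Omega_T)$. For $\delta=1$ we split $\sqrt\cD$ as above and use the bounds for $X$ and for $\theta$ in $L^\infty(L^1)$. In both cases, for $s<t$,
\[
\|\chi(t)-\chi(s)\|_{L^1}\le C(t-s)^{1/2}+\sqrt\tau\iT\cD .
\]
By the proof of Lemma \ref{lem:tau} the last term is at most $C_n\sqrt\tau$, so we may and do choose $\tau_n$ so small that it is at most $1/n$. Each $\chi_n$ is continuous with values in $L^1(\Omega)$, and therefore the sequence is equicontinuous with values in $L^1(\Omega)$. It is also bounded in $L^\infty(W^{1,p})$ with $p>d$. By interpolation it is equicontinuous on $\OL{\Omega_T}$, and so is $\{a(\chi_n)\}$. Lemma \ref{lem:lin}(iii), with $G=\rho(\chi)\Theta\Id\in L^2(H^1)$, now gives the claim.
\end{proof}

\begin{proof}[Proof of the third a priori estimate]
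Let $B\ge1$ be a sufficiently large constant independent of $n$, and put
\[
Y=B+\|F_\tau\|_{L^1(\Omega_T)}+\iT\cD<\infty .
\]
By the preceding estimates and \eqref{E2}, the functions $\theta$, $e$, $\nu$ satisfy the hypotheses of Lemma \ref{lem:cubic}. By \eqref{dheat}, \eqref{mech} and \eqref{err} we have $Y\le C+C\iT\theta|S_\tau|$. Since $\theta e\le e^2+\theta^{1+\lambda}e$, we obtain
\[
Y\le C+C\iT\theta e\nu+C\|\theta\|_{L^2}\|\e(u_t)\|_{L^2}\le C\big(1+Y^{1/2}+Y^\mu+Y^{\frac12+\frac1{2+\lambda}}\big).
\]
All exponents are less than one, so $Y\le C$. Lemma \ref{lem:cubic} now gives all the bounds except the last.

The functions $e$ and $\nu$ are constant in time on each $I_j$. Hence, by Jensen's inequality,
\[
\iT\Theta^{1+\lambda}e\nu\le\int_{\Omega_{T-\tau}}\theta(t)^{1+\lambda}e(t+\tau)\nu(t+\tau).
\]
The shifted functions, extended by zero, again satisfy the hypotheses of Lemma \ref{lem:cubic}.
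\end{proof}

\section{Existence of weak solutions for the limit system}\label{sec:limit}

\subsection{Convergence properties}

\begin{lemma}\label{lem:conv}
There are $u,\theta,\chi$ such that, along a subsequence,
\begin{itemize}
\item[\rm(i)] $\chi_n,\OL\chi_n\to\chi$ strongly in $L^\infty(L^2)$, $\chi_n(t)\to\chi(t)$ weakly in $W^{1,p}$ for every $t$, and $\partial_t\chi_n\to\chi_t$ weakly in $L^2(\Omega_T)$;
\item[\rm(ii)] $\theta_n\to\theta$ a.e., $\theta_n,\Theta_n\to\theta$ strongly in $L^2(\Omega_T)$, and $V_n\to V$ weakly in $L^s(W^{1,s})$;
\item[\rm(iii)] $u_n\to u$ strongly in $H^1(0,T;U)$, and $u$ satisfies \eqref{weak2} and the initial conditions;
\item[\rm(iv)] $E_{u_n}\to E_u$ in $L^2(\Omega)$, $\e(\UL u_n)\to\e(u)$ in $L^2(\Omega_T)$, and $f_n\to f$ in $L^1(\Omega_T)$.
\end{itemize}
\end{lemma}

\begin{proof}
Bounded subsets of $W^{1,p}\cap L^\infty$ are relatively compact in $L^2$, and $\|\OL\chi_n-\chi_n\|_{L^\infty(L^2)}\le C\sqrt{\tau_n}$. So (i) follows from the Arzel\`a--Ascoli theorem. Item (ii) follows from Lemmas \ref{lem:time}(iv) and \ref{lem:space}(iii), the bound in $L^{2+\lambda}$, and $\tau_n\to0$.

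Let $u$ be the solution of the linear problem \eqref{weak2} for these $\theta$ and $\chi$. Then $u_n-u$ solves \eqref{lin} with $\tilde a=a(\chi_n)$, $\tilde b=b_n$, zero initial data, zero force, and
\[
G=(a(\chi)-a(\chi_n))\DD\e(u_t)+(b(\chi)-b_n)\CC\e(u)+(\rho(\chi_n)\Theta_n-\rho(\chi)\theta)\Id .
\]
This tends to zero in $L^2(\Omega_T)$, so Lemma \ref{lem:lin}(i) gives (iii). Item (iv) follows from (i)--(iii) and from \eqref{E1} applied to $u_n-u$.
\end{proof}

The forces $f_n$ converge only in $L^1$, but they have to be multiplied by $\partial_t\chi_n$. The next lemma allows this.

\begin{lemma}\label{lem:prod}
Let $\nu_n$ be rates converging weakly in $L^2(\Omega_T)$ to $\nu$, and let $\phi_n\to\phi$ in measure. Assume that $|\phi_n|\le C_0e_n(e_n+\vartheta_n)$, where $\vartheta_n\ge0$, $0\le e_n(x,t)\le E_n(x)$, the sequence $\{E_n\}$ converges in $L^2(\Omega)$, and $\sup_n\iT\vartheta_n^{1+\lambda}e_n\nu_n<\infty$. Then $\phi\nu\in L^1(\Omega_T)$ and $\phi_n\nu_n\to\phi\nu$ weakly in $L^1(\Omega_T)$. The convergence is strong if $\nu_n\to\nu$ strongly in $L^2(\Omega_T)$.
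\end{lemma}

\begin{proof}
Let $M>0$ and $L=2C_0M^2$. Where $|\phi_n|>L$ we have $\max\{e_n,\vartheta_n\}>M$, and hence $|\phi_n|\le2C_0(e_n^21_{\{e_n>M\}}+M^{-\lambda}\vartheta_n^{1+\lambda}e_n)$. Therefore
\[
\sup_n\iT|\phi_n-\cT_L(\phi_n)|\nu_n\le2C_0\sup_n\int_{\{E_n>M\}}E_n^2\dd x+CM^{-\lambda}\to0\qquad\text{as }M\to\infty .
\]
For fixed $L$ we have $\cT_L(\phi_n)\to\cT_L(\phi)$ in $L^2$. So $\cT_L(\phi_n)\nu_n\to\cT_L(\phi)\nu$ weakly, respectively strongly, in $L^1$. Likewise $\iT|\cT_L(\phi)|\nu=\lim_n\iT|\cT_L(\phi_n)|\nu_n$, which is bounded independently of $L$. Thus $\phi\nu\in L^1$, and it remains to let $L\to\infty$.
\end{proof}

\subsection{The passage $n\uparrow\infty$}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:reg}]
The balance of forces was obtained in Lemma \ref{lem:conv}, and the constraints on $\chi$ are inherited from $\chi_n$.

\smallskip\noindent\textbf{One-sided variational inequality.}
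Let $y\in L^p(W^{1,p})$ with $0\le y\le\chi$, and let $0<s<1$. Put $\psi=\chi-sy$ and $y_n=(\OL\chi_n-\psi)^+$. The function $\OL\chi_n-y_n=\min\{\OL\chi_n,\psi\}$ is admissible in \eqref{dVI}. By monotonicity,
\[
|\nabla\OL\chi_n|^{p-2}\nabla\OL\chi_n\cdot\nabla y_n\ge|\nabla\psi|^{p-2}\nabla\psi\cdot\nabla y_n\quad\text{a.e.}
\]
Hence
\[
\iT\big((\partial_t\chi_n+f_n)y_n+|\nabla\psi|^{p-2}\nabla\psi\cdot\nabla y_n\big)\le0 .
\]
The $y_n$ are uniformly bounded and converge to $sy$ in measure and weakly in $L^p(W^{1,p})$. We let $n\to\infty$, divide by $s$ and let $s\downarrow0$. This proves \eqref{VI}.

Now let $0\le\zeta\in L^p(W^{1,p})\cap L^\infty$ and take $y=\min\{\chi,s\zeta\}$ in \eqref{VI}. After dropping the non-negative gradient term on $\{\chi\le s\zeta\}$ and dividing by $s$, we have
\[
\iT(\chi_t+f)\min\{\chi/s,\zeta\}+\int_{\{s\zeta<\chi\}}|\nabla\chi|^{p-2}\nabla\chi\cdot\nabla\zeta\le0 .
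\]
Let $s\downarrow0$. Since $\chi_t$ and $\nabla\chi$ vanish a.e.\ on $\{\chi=0\}$,
\[
\iT\big((\chi_t+1_{\{\chi>0\}}f)\zeta+|\nabla\chi|^{p-2}\nabla\chi\cdot\nabla\zeta\big)\le0 .
\]
The function $\xi=-1_{\{\chi=0\}}f^+$ satisfies $f+\xi\le1_{\{\chi>0\}}f$, and \eqref{weak3} follows.

\smallskip\noindent\textbf{Partial energy identity.}
We have $|f_n|\le Ce_n(e_n+\Theta_n)$ and $e_n\le1+E_{u_n}$. By Lemmas \ref{lem:apriori}--\ref{lem:prod}, $f_n\partial_t\chi_n\to f\chi_t$ weakly in $L^1$. Hence \eqref{dEI} gives, for every $t$,
\begin{equation}\label{upper}
\limsup_{n\to\infty}\Big(\Phi(\chi_n(t))+\iot|\partial_t\chi_n|^2\Big)\le\Phi(\chi^0)-\iot f\chi_t .
\end{equation}
For the opposite estimate let $0<h<t$ and
\[
\nu^h(s)=\frac1h\big(\chi(s)-\chi(\min\{s+h,t\})\big)1_{(0,t)}(s).
\]
These functions are forward averages of $|\chi_t|1_{(0,t)}$. So they are rates, and they converge to $|\chi_t|1_{(0,t)}$ in $L^2(\Omega_T)$ as $h\downarrow0$. By irreversibility, $y=h\nu^h$ is admissible in \eqref{VI}. The convexity of $\Phi$ then gives
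\begin{equation}\label{lowerh}
\frac1h\int_0^h\Phi(\chi(s))\dd s-\Phi(\chi(t))\le\iT|\nabla\chi|^{p-2}\nabla\chi\cdot\nabla\nu^h\le-\iT(\chi_t+f)\nu^h .
\end{equation}
Let $e=1+|\e(u)|$. Lemma \ref{lem:cubic} applies to $\theta_n$, $e$, $\nu^h$ with $B$ and $Y$ independent of $n$ and $h$. By Fatou's lemma, $\sup_h\iT\theta^{1+\lambda}e\nu^h<\infty$. Thus $f\nu^h\to f|\chi_t|1_{(0,t)}$ in $L^1$ by Lemma \ref{lem:prod}. Moreover, $\chi(s)\to\chi^0$ weakly in $W^{1,p}$ as $s\downarrow0$. Letting $h\downarrow0$ in \eqref{lowerh}, we get
\[
\Phi(\chi^0)-\iot f\chi_t\le\Phi(\chi(t))+\iot|\chi_t|^2 .
\]
Together with \eqref{upper} and weak lower semicontinuity, this proves \eqref{weak4}. For $t=T$ it also shows $\|\partial_t\chi_n\|_{L^2}\to\|\chi_t\|_{L^2}$. Therefore
\[
\partial_t\chi_n\to\chi_t\quad\text{strongly in }L^2(\Omega_T).
\]

\noindent\textbf{Heat equation.}
We now know that $\cD_n\to\cD$ in $L^1$. Apply Lemma \ref{lem:prod} with $\phi_n=\cT_n(\theta_n)\rho'(\OL\chi_n)\di\UL u_n$ and $\vartheta_n=\theta_n$. It shows that \eqref{cubic} is integrable and, with Lemma \ref{lem:conv}, that $\cT_n(\theta_n)S_n\to\theta S$ in $L^1$. Truncation at the height $1/\tau_n\to\infty$ preserves equi-integrability and limits in measure. Hence
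\[
F_n\to F=g+\delta\cD-\theta S\quad\text{strongly in }L^1(\Omega_T).
\]
Testing \eqref{dheat} with Lipschitz approximations of $1_{\{w_n>k\}}$ gives
\[
\io(w_n(t)-k)^+\le\io(\Hc(\theta^0)-k)^++\int_{\{w_n>k\}}|F_n| .
\]
Since $|\{w_n>k\}|\le C/k$, the right-hand side tends to zero as $k\to\infty$, uniformly in $n$. So $\{w_n\}$ is equi-integrable, and $w_n\to w$ in $L^1(\Omega_T)$. We can thus pass to the limit in \eqref{dheat} and obtain \eqref{weak1}.

It remains to check \eqref{ren}. By Lemma \ref{lem:space}(i), $\Psi(\theta_n)\to\Psi(\theta)$ weakly in $L^2(H^1)$ for every Lipschitz function $\Psi$ which is constant for large arguments. The choice $\Psi'=\eta\hK$ handles the flux. The choice $\Psi'=(|\eta'|\hK)^{1/2}$ and weak lower semicontinuity handle the quadratic term. The other terms converge because $\theta_n\to\theta$ a.e., $H_\eta$ and $\eta$ are bounded, and $F_n\to F$ in $L^1$.

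Thus $(u,\theta,\chi,\xi)$ is a weak solution. Under the hypotheses of Theorem \ref{thm:reg}, Lemma \ref{lem:space}(ii) with $m=2$ gives $\theta\in L^2(H^1)$. Since $p>d$, also $\rho(\chi)\theta\in L^2(H^1)$, and Lemma \ref{lem:lin}(ii) yields \eqref{ureg}.
\end{proof}

\section{Non-existence of weak solutions below the critical growth}\label{sec:non}

We now prove Theorem \ref{thm:non}. Choose $c_*,h_*>0$ with $\chi_*+h_*\le1$ and $|\rho'|\ge c_*$ on $[\chi_*,\chi_*+h_*]$. Let $B_j\subseteq\Omega$, $j\ge j_0$, be pairwise disjoint open balls with centers $x_j$. Here $j_0$ is so large that $j_0^{-4}\le h_*$ and $2j_0^{-5}<T$.

\subsection{Construction of the data}

All objects in this subsection depend on $j$; we display the index only where necessary.

\smallskip\noindent\textbf{Scales.}
For $0<r\le1$ let $Q=x_j+(0,r)^d$ and
\[
h=j^{-4}r^\beta,\qquad\tau=j^3h^2r^d,\qquad A=j^{-1}r^{-d/2},\qquad k=j^5r^{-\beta-d/2}.
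\]
These will be the drop of $\chi$ on $Q$, the duration of the drop, the size of $\di u^0$, and the temperature reached. They satisfy
\begin{equation}\label{scales}
kAhr^d=1,\qquad k^2\tau=j^5 .
\end{equation}
We claim that for small $r$ there is $\zeta\in C_c^\infty(B_j)$ with $0\le\zeta\le1$, $\zeta=1$ on $Q$, and
\begin{equation}\label{small}
\Hc(2k)\,|\supp\zeta|+\tau\HK(2k)\|\Delta\zeta\|_{L^1}+k\big(\tau|\supp\zeta|\big)^{1/2}\le j^{-6}.
\end{equation}

In case (a), take a standard cut-off function with $|\supp\zeta|\le Cr^d$ and $\|\Delta\zeta\|_{L^1}\le Cr^{d-2}$. By the definition of $\sigma_*$ and $\kappa_*$, the numbers $k^{\sigma_*}r^d$ and $k^{\kappa_*+1}\tau r^{d-2}$ do not depend on $r$. So the left-hand side of \eqref{small} tends to zero as $r\downarrow0$.

In case (b), choose $\sigma'/\sigma_*<\alpha<\alpha'<1$ and a smooth function $\zeta_0:\R\to[0,1]$ which vanishes on $(-\infty,\alpha]$ and equals $1$ on $[\alpha',\infty)$. Put $\zeta(x)=\zeta_0(\log|x-x_j|/\log r)$. Then $|\supp\zeta|\le\pi r^{2\alpha}$ and $\|\Delta\zeta\|_{L^1}\le C/|\log r|$. Since $\Hc(2k)=O(r^{-2\sigma'/\sigma_*})$ and $\tau\HK(2k)=O(1)$, the left-hand side again tends to zero.

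We fix such $r$ and $\zeta$. We also fix $\eta(\theta)=\cT_1((2-\theta/k)^+)$ and a non-increasing $\phi\in C^1([0,T])$ with $\phi=1$ on $[0,\tau]$ and $\phi=0$ on $[2\tau,T]$.

\smallskip\noindent\textbf{Initial damage and heat source.}
Let $Z:\R^d\to[0,1]$ be a fixed $\mathbb Z^d$-periodic Lipschitz function which vanishes on the boundary of the unit cube and equals $1$ on half of its volume. Let $m\in\N$ be the least integer with
\[
\mu:=h^p(m/r)^pr^d\ge j^{-2}.
\]
For $m=1$ this expression equals $j^{-4p}r^{(d-p)^+}\le j^{-2}$. Hence $j^{-2}\le\mu\le2^pj^{-2}$. We define
\[
\chi^0=\chi_*+\sum_{j\ge j_0}h_jZ\Big(\frac{m_j(x-x_j)}{r_j}\Big)1_{Q_j},\qquad
g_*=\sum_{j\ge j_0}\frac{1_{Q_j\times(0,\tau_j)}}{j^2\tau_jr_j^d}.
\]
Then $\chi_*\le\chi^0\le\chi_*+j_0^{-4}$ and $\|\nabla\chi^0\|_{L^p}^p+\|g_*\|_{L^1}\le C\sum_{j\ge j_0}j^{-2}$.

\smallskip\noindent\textbf{Initial displacement.}
Let $\mathcal K_j$ be the set of pairs $(\theta,\chi)$ such that $\theta$ is a supersolution for some initial value and some source $F$, $0\le\chi\le1$, and
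\[
\|w\|_{L^\infty(L^1)}+\|F\|_{L^1(\Omega_T)}+\|\theta\|_{L^2(\Omega_T)}+\|\chi\|_{L^\infty(W^{1,p})}+\|\chi_t\|_{L^2(\Omega_T)}\le j .
\]
This set does not depend on the data. With each such pair we associate two functions of $x$:
\[
\Psi_1=\int_0^\tau\rho'(\chi)\theta(\chi-\chi_*)^+\dd t,\qquad\Psi_2=\int_0^T\phi\,\eta(\theta)\theta\,\partial_t\rho(\chi)\dd t .
\]

\begin{lemma}\label{lem:compact}
As $(\theta,\chi)$ ranges over $\mathcal K_j$, the functions $\Psi_1$ and $\Psi_2$ range over a relatively compact subset of $L^1(\Omega)$.
\end{lemma}

\begin{proof}
Take a sequence in $\mathcal K_j$. By Lemma \ref{lem:time}(iv), the $L^2$-bound and the Arzel\`a--Ascoli theorem, we may assume that $\theta_n$ converges a.e.\ and in $L^1(\Omega_T)$, and that $\chi_n$ converges in $C([0,T];L^2)$. Then the corresponding functions $\Psi_1$ converge in $L^1(\Omega)$.

The functions $z_n=\phi\,\eta(\theta_n)\theta_n$ converge in $L^2(\Omega_T)$ to some $z$. For every $\tilde z\in C_c^\infty(\Omega_T)$,
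\[
\Big\|\int_0^Tz_n\partial_t\rho(\chi_n)\dd t+\int_0^T\tilde z_t\,\rho(\chi_n)\dd t\Big\|_{L^1(\Omega)}\le Cj\|z_n-\tilde z\|_{L^2},
\]
and the second integral converges in $L^1(\Omega)$. Taking $\tilde z$ close to $z$, we see that the functions $\Psi_2$ form a Cauchy sequence.
\end{proof}

Choose $\psi\in C_c^\infty(Q)$ with $0\le\psi\le1$ and $\psi=1$ on $15/16$ of the volume of $Q$. With a unit vector $\mathbf e$ and a frequency $\omega$, put
\[
u^j(x)=\frac A\omega\,\psi(x)\sin(\omega\,\mathbf e\cdot x)\,\mathbf e .
\]
As $\omega\to\infty$ we have $\di u^j=A\psi\cos(\omega\,\mathbf e\cdot x)+O(1/\omega)$. This tends to zero weakly-star in $L^\infty(\Omega)$, and hence uniformly on compact subsets of $L^1(\Omega)$. By Lemma \ref{lem:compact} we can fix $\omega$ so large that
\begin{gather}
\Big|\io\Psi_1\di u^j\Big|\le h\tau,\qquad\Big|\io\Psi_2\di u^j\Big|\le j^{-6}\qquad\text{for all }(\theta,\chi)\in\mathcal K_j,\label{osc}\\
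|\nabla u^j|\le2A,\qquad\big|\{x\in Q\,|\,|\di u^j|<A/100\}\big|\le r^d/8 .\label{big}
\end{gather}
Finally, let $u^0=\sum_{j\ge j_0}u^j$. Then $u^0\in H^1_0(\Omega)$ with $\|\nabla u^0\|_{L^2}^2\le4\sum_{j\ge j_0}j^{-2}$. For large $j_0$, the triple $(u^0,\chi^0,g_*)$ is as close to $(0,\chi_*,0)$ as we wish.

\subsection{Divergence of the coupling term}

\begin{proof}[Proof of Theorem \ref{thm:non}]
Suppose that $(u,\theta,\chi,\xi)$ is a weak solution. Then $(\theta,\chi)\in\mathcal K_j$ for all large $j$, and we consider only such $j$. Constants $C$ may depend on the solution, but not on $j$. With $W(x)=\|\di u_t(x,\cdot)\|_{L^2(0,T)}$ we have $W\in L^2(\Omega)$ and
\begin{equation}\label{frozen}
|\di u(x,t)-\di u^0(x)|\le\sqrt t\,W(x).
\end{equation}

\smallskip\noindent\textbf{The damage variable drops before time $\tau$.}
Let $y=(\chi-\chi_*)^+1_{Q\times[0,\tau]}$. Since $\chi\le\chi^0$, we have $0\le y\le h$, and $y(t)$ has zero trace on each of the $m^d$ cells of side $r/m$ in $Q$. In particular, $y$ is admissible in \eqref{VI}. Moreover $\iT\chi_ty\ge-\frac12h^2r^d$.

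The first three terms of $f$ lie in $L^\infty(L^1)$, so they contribute at most $Ch\tau$ to $|\iT fy|$. For the fourth term, \eqref{osc} and \eqref{frozen} give
\[
\Big|\iT\rho'(\chi)\theta\di(u)\,y\Big|\le\Big|\io\Psi_1\di u^j\Big|+Ch\tau\io W\,\|\theta(x,\cdot)\|_{L^2(0,T)}\dd x\le Ch\tau .
\]
Thus $\iT|\nabla y|^p\le h^2r^d+Ch\tau$. On the other hand, $y$ is non-increasing in time, so Poincar\'e's inequality on the cells gives $\tau(m/r)^p\int_Qy(\tau)^p\le C\iT|\nabla y|^p$. Dividing by $\tau\mu$, we obtain
\[
\frac1{r^d}\int_Q\Big(\frac{y(\tau)}h\Big)^p\le C\Big(\frac{h^2r^d}{\tau\mu}+\frac h\mu\Big)\le\frac Cj .
\]
For large $j$ it follows that $\chi(\tau)\le\chi_*+h/2$ on $7/8$ of $Q$. Recall \eqref{big} and that $\chi^0=\chi_*+h$ on half of $Q$. So on a subset of $Q$ of measure at least $r^d/4$ we have both $|\di u^0|\ge A/100$ and $\int_0^\tau|\partial_t\rho(\chi)|\dd t\ge c_*h/2$. Hence
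\begin{equation}\label{drop}
\int_{Q\times(0,\tau)}|\di u^0|\,|\partial_t\rho(\chi)|\ge\frac{c_*}{800}Ahr^d .
\end{equation}

\smallskip\noindent\textbf{The drop takes place at high temperature.}
Let $\Sigma=\{\theta<k\}\cap(Q\times(0,\tau))$. We use \eqref{ren} with the function $\eta$ fixed above and the test function $\zeta\phi$. The flux $\eta(\theta)\nabla V$ is the gradient of a function with values in $[0,\HK(2k)]$, so we can integrate it by parts. Since $0\le H_\eta\le\Hc(2k)$, we get
\[
\int_\Sigma\big(g+\delta|\chi_t|^2\big)\le\Hc(2k)|\supp\zeta|+2\tau\HK(2k)\|\Delta\zeta\|_{L^1}+\iT\eta(\theta)\theta S\,\zeta\phi .
\]
In the last integral we have $0\le\eta(\theta)\theta\le2k$, and we split
\[
S=\chi_t+\rho(\chi)\di u_t+(\di u-\di u^0)\,\partial_t\rho(\chi)+\di u^0\,\partial_t\rho(\chi).
\]
The first term is non-positive. The second contributes at most $Ck(\tau|\supp\zeta|)^{1/2}$ by H\"older's inequality. So does the third, by \eqref{frozen} and because $|\chi_t|$ is a rate. Since $\zeta\di u^0=\di u^j$, the fourth contributes $\io\Psi_2\di u^j$. By \eqref{small} and \eqref{osc},
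\[
\int_\Sigma\big(g+\delta|\chi_t|^2\big)\le Cj^{-6}.
\]
If $\delta=1$, this gives $\int_\Sigma|\chi_t|\le C(j^{-6}\tau r^d)^{1/2}$. If $\delta=0$, then $g\ge g_*$ gives $|\Sigma|\le Cj^{-4}\tau r^d$, and $\int_\Sigma|\chi_t|\le C|\Sigma|^{1/2}$. Since $\tau r^d=j^3(hr^d)^2$, in both cases
\begin{equation}\label{cold}
\int_\Sigma|\chi_t|\le Cj^{-1/2}hr^d .
\end{equation}

\smallskip\noindent\textbf{Conclusion.}
On $(Q\times(0,\tau))\setminus\Sigma$ we have $\theta\ge k$. Using \eqref{frozen} and \eqref{big}, and then \eqref{drop}, \eqref{cold}, \eqref{scales} and \eqref{small}, we find
\begin{align*}
\int_{Q\times(0,\tau)}|\rho'(\chi)\theta\di(u)\chi_t|
&\ge k\int_{Q\times(0,\tau)}|\di u^0|\,|\partial_t\rho(\chi)|-CkA\int_\Sigma|\chi_t|-Ck\sqrt\tau\int_QW\\
&\ge\frac{c_*}{800}-Cj^{-1/2}-Cj^{-6}.
\end{align*}
This holds for all large $j$, and the cubes $Q_j$ are disjoint. Hence \eqref{cubic} is not integrable, contrary to Definition \ref{def:weak}.
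\end{proof}

{\footnotesize
\begin{thebibliography}{99}
\bibitem{AL} H.\,W. Alt, S. Luckhaus, Quasilinear elliptic-parabolic differential equations, \emph{Math. Z.} 183 (1983), 311--341.
\bibitem{BGu} D. Blanchard, O. Guib\'e, Existence of a solution for a nonlinear system in thermoviscoelasticity, \emph{Adv. Differential Equations} 5 (2000), 1221--1252.
\bibitem{BG} L. Boccardo, T. Gallou\"et, Non-linear elliptic and parabolic equations involving measure data, \emph{J. Funct. Anal.} 87 (1989), 149--169.
\bibitem{BB} E. Bonetti, G. Bonfanti, Well-posedness results for a model of damage in thermoviscoelastic materials, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 25 (2008), 1187--1208.
\bibitem{DK} H. Dong, D. Kim, On $L_p$-estimates for elliptic and parabolic equations with $A_p$ weights, \emph{Trans. Amer. Math. Soc.} 370 (2018), 5081--5130; arXiv:1603.07844.
\bibitem{Fre} M. Fr\'emond, \emph{Non-Smooth Thermomechanics}, Springer, Berlin, 2002.
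\bibitem{GST} B. Gess, J. Sauer, E. Tadmor, Optimal regularity in time and space for the porous medium equation, \emph{Anal. PDE} 13 (2020), 2441--2480.
\bibitem{Gia} A. Giacomini, Ambrosio--Tortorelli approximation of quasi-static evolution of brittle fractures, \emph{Calc. Var. Partial Differential Equations} 22 (2005), 129--172.
\bibitem{HK} C. Heinemann, C. Kraus, Existence of weak solutions for Cahn--Hilliard systems coupled with elasticity and damage, \emph{Adv. Math. Sci. Appl.} 21 (2011), 321--359.
\bibitem{HKRR} C. Heinemann, C. Kraus, E. Rocca, R. Rossi, A temperature-dependent phase-field model for phase separation and damage, \emph{Arch. Ration. Mech. Anal.} 225 (2017), 177--247.
\bibitem{HR} C. Heinemann, E. Rocca, Damage processes in thermoviscoelastic materials with damage-dependent thermal expansion coefficients, \emph{Math. Methods Appl. Sci.} 38 (2015), 4587--4612; arXiv:1402.4177.
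\bibitem{LRR} R. Lasarzik, E. Rocca, R. Rossi, Existence and weak-strong uniqueness for damage systems in viscoelasticity, arXiv:2409.00528.
\bibitem{MR} A. Mielke, T. Roub\'\i\v cek, \emph{Rate-Independent Systems: Theory and Application}, Springer, New York, 2015.
\bibitem{RR} E. Rocca, R. Rossi, ``Entropic'' solutions to a thermodynamically consistent PDE system for phase transitions and damage, \emph{SIAM J. Math. Anal.} 47 (2015), 2519--2586; arXiv:1403.2577.
\bibitem{Ros} R. Rossi, Existence results for a coupled viscoplastic-damage model in thermoviscoelasticity, arXiv:1701.00139.
\bibitem{Rou09} T. Roub\'\i\v cek, Thermo-visco-elasticity at small strains with $L^1$-data, \emph{Quart. Appl. Math.} 67 (2009), 47--71.
\bibitem{Rou10} T. Roub\'\i\v cek, Thermodynamics of rate-independent processes in viscous solids at small strains, \emph{SIAM J. Math. Anal.} 42 (2010), 256--297.
\bibitem{Win} M. Winkler, Global solvability and stabilization in multi-dimensional small-strain nonlinear thermoviscoelasticity, arXiv:2602.05964.
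\end{thebibliography}}

\end{document}
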